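\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}
\title{Inner transition of UPt$_3$ in the presence of level repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has long been disputed whether the $E_{1g}$ model of UPt$_3$ has a phase
transition inside the mixed state when the field leaves the basal plane. The
question is decided here, in the limit of weak gradient mixing where the two
lowest levels nearly cross, by minimizing the free energy over all vortex
arrangements. For quartic coefficients $0<\beta_2\le\beta_1$, the transition
survives level repulsion if and only if $\beta_2<\beta_1/2$. From this
weak-coupling value upward it is replaced by a crossover, which is found in
closed form. When $\beta_2$ and the splitting of $T_c$ are small, the Abrikosov
lattice must lose its symmetry for any strength of the mixing and any field
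direction.
\end{abstract}
\maketitle

The heavy fermion metal UPt$_3$ has three superconducting phases in the
field-temperature plane, and it remains the standard test of Ginzburg-Landau
theories with a two-component order parameter \cite{review}. In the $E_{1g}$
model a weak symmetry-breaking field gives the two components different
transition temperatures and different stiffnesses. For $\bm H$ along a symmetry
axis of the basal plane their upper critical field curves cross, and a second
phase boundary, the inner transition, runs from the crossing into the mixed
state. Experiment finds an inner transition for $\bm H$ along the c-axis as well
\cite{adenwalla}.

Whether the model does so is disputed. For this direction the gradient energy
mixes the components, and the two lowest levels of the linear problem repel.
Garg and Sauls \cite{garg} counted this against the model, and Mineev and
Champel \cite{mineev} argued that it turns the inner transition into a
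crossover. Park and Joynt \cite{pj,pj2} observed that a second flux lattice,
displaced from the first by half a basis vector, has no linear coupling to it.
They concluded that a second-order transition occurs for every field direction.
Their argument shows that the transition is allowed. It does not show that the
displaced lattice ever wins against the undisplaced admixture, which begins to
grow at $H_{c2}$. Other work on such transitions \cite{chen,lz} and on the
related two-component condensates \cite{mh} compares selected families of
lattices. In this letter we compare all arrangements and show that each side is
right in part of the parameter space. When the levels nearly cross, the dividing
point is exactly the weak-coupling value $r=1/2$ of the ratio
$r=\beta_2/\beta_1$. We then give a separate argument, for small $r$, which
needs no near crossing at all.

The free energy density is that of Ref.~\cite{pj}:
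\begin{align}
f={}&\alpha_0(T-T_x)|\eta_x|^2+\alpha_0(T-T_y)|\eta_y|^2
 +\bm\eta^\dagger M_H\bm\eta+\beta_1|\bm\eta|^4+\beta_2|\bm\eta\cdot\bm\eta|^2
 \nonumber\\
&+\sum_{i,j=x,y}\left[K_1|D_i\eta_j|^2+K_2D_i\eta_i(D_j\eta_j)^*
 +K_3D_i\eta_j(D_j\eta_i)^*\right]\nonumber\\
&+K_4|D_z\bm\eta|^2+K_\epsilon\sum_{i=x,y}
 \left(|D_i\eta_x|^2-|D_i\eta_y|^2\right).
\label{f}
\end{align}
Here $D_i=-i\partial_i+(2e/\hbar c)A_i$, and the real matrix $M_H$, of order
$H^2$, describes Pauli limiting. As in Ref.~\cite{pj}, the field is uniform. We
take $K_1,K_4,\beta_1>0$ and $0<r\le1$, and write $K_{23}=K_2+K_3$. We rescale
$z$ so that $K_4=K_1$. In the new coordinates the field has direction $\bm m$ and
strength $h=2eH/\hbar c$. Until further notice our units are
$h=K_1=\beta_1=1$. In terms of $n=\bm\eta^\dagger\bm\eta$ and
$S_i=\bm\eta^\dagger\sigma_i\bm\eta$, which satisfy $|\bm S|=n$, the quartic part
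of $f$ is
\begin{equation}
q=n^2+r(S_1^2+S_3^2).
\end{equation}
Brackets and bars denote spatial averages. The free energy $F$ is the infimum of
$\langle f\rangle$ over all configurations which are periodic up to a gauge
transformation. The cell may have any size and shape, and $\bm\eta$ may vary
along the field. A configuration which is uniform along the field and has one
flux quantum per cell will be called a one-quantum lattice. Two displaced
lattices are not of this kind, since their relative phase changes from cell to
cell.

We begin with the linear problem. Write
$D_i=(t_ib+t_i^*b^\dagger)/\sqrt2+m_iD_\parallel$, where $[b,b^\dagger]=1$ and
$t_it_j^*=\delta_{ij}-m_im_j-i\epsilon_{ijk}m_k$. The quadratic part of $f$ is
then $\bm\eta^\dagger L\bm\eta$, with $L=2b^\dagger b+D_\parallel^2+V$. The
operator $V$ consists of the $K_2$, $K_3$ and $K_\epsilon$ terms and a constant
matrix. Let $\nu$ be the largest of $|K_2|$, $|K_3|$, $|K_\epsilon|$ and the norm
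of that matrix. Small $\nu$ means that the mixing is weak and that both
components are close to nucleating. Below, $C$ denotes constants which do not
depend on $\nu$, $\bm m$, or the size of the system.

At $D_\parallel=0$ the norm of $V(b^\dagger b+1)^{-1}$ is $O(\nu)$, so degenerate
perturbation theory converges. Two levels lie within $O(\nu)$ of zero, and the
others lie above $2-O(\nu)$. The two low levels are the image of the
two-component functions $\bm u$ in the lowest Landau level (LLL) under an
isometry
\begin{equation}
U\bm u=\sum_{j\ {\rm even}}U_j\frac{(b^\dagger)^j}{\sqrt{j!}}\,\bm u,\qquad
\sum_j(j+1)^2\|U_j-\delta_{j0}\|^2\le C\nu^2 ,
\label{U}
\end{equation}
where the $U_j$ are $2\times2$ matrices. On these levels $L$ acts as a constant
Hermitian matrix $\hat a=U^\dagger LU=a_0+\bm a\cdot\bm\sigma$. Temperature
enters only through $a_0=\alpha_0T+{\rm const}$, and the normal state is unstable
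for $a_0<|\bm a|$. The coefficient of $b^2$ in $V$ is the matrix
$W_{ij}=\frac12[K_{23}t_it_j+K_\epsilon(t_x^2+t_y^2)(\sigma_3)_{ij}]$, so that
$\hat a=\langle0|V|0\rangle-\frac12WW^\dagger+O(\nu^3)$. In particular
\begin{equation}
a_2=\frac{m_z}{2}\left\{K_2-K_3-\frac{K_{23}}4
\left[K_{23}(1+m_z^2)+2K_\epsilon(m_y^2-m_x^2)\right]\right\}+O(\nu^3).
\end{equation}
This is the level repulsion. For $\bm H$ along the c-axis, $a_1=0$ by symmetry
and $a_3\simeq K_\epsilon h-\alpha_0(T_x-T_y)/2$ passes through zero as the field
is varied. The closest approach of the levels is then $2|a_2|$, and
$a_2\simeq-K_{23}^2/4$ even if $K_2=K_3$. We assume $a_2\neq0$. A real rotation
of $\bm\eta$ leaves $q$ unchanged, so for any field direction we may take $a_1=0$
and $a_3=-a_\perp\le0$.

We next show that only these two levels matter, however large the system is. Let
$\Phi(\hat a)$ be the infimum of
$\langle\bm u^\dagger\hat a\bm u+q(\bm u)\rangle$ over all periodic LLL
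functions, and let $\mu=\|\hat a\|\le C\nu$. For every constant Hermitian matrix
$B$ with $\|B\|\le C\mu$, we claim that
\begin{equation}
\left|\,\inf\langle f+\bm\eta^\dagger B\bm\eta\rangle-\Phi(\hat a+B)\right|
\le C\nu^{1/6}\mu^2 .
\label{red}
\end{equation}
The method is the localization used for one-component superconductors in
Ref.~\cite{fk}. On the LLL, $(b^\dagger)^j/\sqrt{j!}$ has an integral kernel of
modulus $\tau^{j/2}e^{-\tau/2}/(2\pi\sqrt{j!})$, where
$\tau=|\bm x-\bm x'|^2/2$. Its integral is
$2^{1+j/2}\Gamma(1+j/2)/\sqrt{j!}\le C(j+1)^{1/4}$. Young's inequality and
Eq.~(\ref{U}) therefore give, in the $L^4$ norm of any cell,
\begin{equation}
\|U\bm u-\bm u\|_4\le C\nu\|\bm u\|_4 .
\label{L4}
\end{equation}
Any $\bm u$ of negative energy has $\langle|\bm u|^4\rangle\le C\mu^2$, so the
trial state $\bm\eta=U\bm u$ gives the upper bound in Eq.~(\ref{red}).

For the lower bound, take a square perpendicular to the field, with side
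$\ell\simeq\mu^{-2/3}$ and an integer number of flux quanta. Let $\chi$ equal one
in its interior and fall linearly to zero across a border of width $\mu^{-1/2}$.
Put $\bm\zeta=\chi\bm\eta$ and average over the position of the square. The terms
linear in $\nabla\chi$ average to zero. Since $\chi^4\le\chi^2$ and
$\int|\nabla\chi|^2\le C\mu^{7/6}\int\chi^2$, the quantity
$\langle f+\bm\eta^\dagger B\bm\eta\rangle\int\chi^2$ is at least the average of
$\int[\bm\zeta^\dagger(L+B')\bm\zeta+q(\bm\zeta)]$, where $B'=B-C\mu^{7/6}$.
Extend $\bm\zeta$ periodically and write $\bm\zeta=U\bm u+\bm w$, with $\bm w$ in
the higher levels. The terms of $V$ linear in $D_\parallel$ are odd in $b$ and
$b^\dagger$, so they have no matrix elements between the low levels. They are
thus bounded by $C\nu\|D_\parallel\bm\zeta\|_2\|D_\perp\bm w\|_2$, and are
absorbed by the $D_\parallel^2$ term and a small part of the energy of $\bm w$.
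It remains to bound, on each cross section,
\[
E=\int\left[\bm u^\dagger\hat a\bm u+\bm\zeta^\dagger B'\bm\zeta
+\tfrac12|D_\perp\bm w|^2+q(\bm\zeta)\right].
\]
Since $\Phi\le0$, we may suppose that $E<0$. Then
\[
\|\bm\zeta\|_4^4+\tfrac12\|D_\perp\bm w\|_2^2\le C\mu\|\bm\zeta\|_2^2
\le C\mu\ell\|\bm\zeta\|_4^2 ,
\]
so $\|\bm\zeta\|_4\le C\mu^{1/6}$ and $\|D_\perp\bm w\|_2\le C\mu^{1/3}$. The
diamagnetic and Sobolev inequalities give $\|\bm w\|_4\le C\mu^{1/3}$, and
Eq.~(\ref{L4}) gives $\|\bm\zeta-\bm u\|_4\le C(\nu\mu)^{1/6}$. Replacing
$\bm\zeta$ by $\bm u$ and $B'$ by $B$ therefore changes $E$ by at most
$C\nu^{1/6}\mu^2\ell^2$. Hence
$E\ge\ell^2[\Phi(\hat a+B)-C\nu^{1/6}\mu^2]$. As
$\int\chi^2=\ell^2[1-O(\mu^{1/6})]$, this proves Eq.~(\ref{red}).

The function $\Phi$ is homogeneous of degree two. Thus
$F/a_2^2\to\Phi(\hat a/|a_2|)$ when $\nu\to0$ at fixed $\hat a/|a_2|$. This limit
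magnifies the neighborhood of the avoided crossing and keeps the repulsion at
full strength. The limiting free energy has an inner transition if $\Phi$ is not
analytic somewhere in the region $a_0<|\bm a|$.

To find $\Phi$ we use the recent solution of Abrikosov's problem
\cite{dfs,cheng}, which rests on the Gaussian minorant of Ref.~\cite{openai}.
Every scalar LLL function $\phi$ which is periodic with any number of flux quanta
per cell satisfies
\begin{equation}
\langle|\phi|^4\rangle\ge\beta_A\langle|\phi|^2\rangle^2,\qquad
\beta_A=1.159595\ldots,
\label{abr}
\end{equation}
with equality for the triangular lattice $\psi$. We normalize
$\langle|\psi|^2\rangle=1$. Now $|\bm S|=n$ implies the identity
\begin{equation}
q=\sum_{i=1}^3c_i(n^2+S_i^2)+\max(2r-1,0)\,S_1^2 ,
\end{equation}
with the nonnegative weights
\[
(c_1,c_2,c_3)=\begin{cases}
\frac14(1+2r,\;1-2r,\;1+2r), & r\le1/2,\\
(1-r,\;0,\;r), & 1/2\le r\le1 .
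\end{cases}
\]
At $r=1/2$ this is the familiar fact that the weak-coupling quartic term is an
angular average of the fourth power of the gap. If $u_{i\pm}$ are the components
of $\bm u$ along the eigenvectors of $\sigma_i$, then
$|u_{i\pm}|^2=(n\pm S_i)/2$ and $n^2+S_i^2=2|u_{i+}|^4+2|u_{i-}|^4$. Each
$u_{i\pm}$ is a scalar LLL function, so Eq.~(\ref{abr}) gives
\begin{equation}
\langle\bm u^\dagger\hat a\bm u+q\rangle\ge G(\bar n,\bar{\bm S})\equiv
a_0\bar n+\bm a\cdot\bar{\bm S}+\beta_A\sum_ic_i(\bar n^2+\bar S_i^2).
\label{G}
\end{equation}
The averages lie in the cone $|\bar{\bm S}|\le\bar n$, and $G$ is convex. Every
point on the surface of the cone is realized by a single lattice
$\bm u=\bm v\psi$ with constant $\bm v$. Such a state gives equality in
Eq.~(\ref{G}) if $r\le1/2$ or $\bar S_1=0$.

Let $\Phi_0$ be the lowest energy of a single lattice. Eliminating $\bar S_2$
shows that $\Phi_0$ is the minimum of
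\[
a_0\bar n+a_1\bar S_1+a_3\bar S_3-|a_2|(\bar n^2-\bar S_1^2-\bar S_3^2)^{1/2}
+\beta_A[\bar n^2+r(\bar S_1^2+\bar S_3^2)] .
\]
This function has a positive definite Hessian. For $a_0<|\bm a|$ its minimum has
$\bar n>0$, and the infinite slope of the square root keeps the minimum away from
$\bar S_2=0$. By the implicit function theorem, $\Phi_0$ is analytic in the whole
superconducting region. With the parameter $\lambda=|a_2/\bar S_2|>0$, the
solution is
\begin{gather}
\bar n^2=\frac{a_\perp^2}{(\lambda+2r\beta_A)^2}+\frac{a_2^2}{\lambda^2},\qquad
a_0=(\lambda-2\beta_A)\bar n,\nonumber\\
\Phi_0=\frac12\left[a_0\bar n-\frac{a_\perp^2}{\lambda+2r\beta_A}
-\frac{a_2^2}{\lambda}\right].
\label{cross}
\end{gather}
For $|a_2|\ll a_\perp$ this describes a step in the specific heat at
$a_0=-a_\perp/r$, rounded over a range of $a_0$ of order
$a_\perp^{1/3}|a_2|^{2/3}$.

Suppose first that $r\ge1/2$. Then $c_2=0$, and $G$ is linear in $\bar S_2$ with
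nonzero slope. Its minimum is therefore on the surface of the cone. It also has
$\bar S_1=0$, since otherwise we could lower $G$ by rotating $\bar S_1$ into
$\bar S_2$. The bound is attained by a single lattice, and $\Phi=\Phi_0$.
{\em For $1/2\le r\le1$, any nonzero repulsion removes the inner transition from
the limiting free energy. No vortex arrangement improves on the analytic
expression (\ref{cross}) at any field or temperature.} Because $F$ is concave in
$T$, the entropy converges to its analytic limit as well.

Now let $r<1/2$. Then $G$ is strictly convex, and its unconstrained minimum is at
$\bar n=-a_0/(2\beta_A\sum_ic_i)$, $\bar S_i=-a_i/(2\beta_Ac_i)$. Unless this
point is inside the cone, the constrained minimum is again on the surface. Hence
$\Phi=\Phi_0$ in the strip
\begin{equation}
-(3+2r)\left[\frac{a_\perp^2}{(1+2r)^2}+\frac{a_2^2}{(1-2r)^2}\right]^{1/2}
\le a_0<|\bm a| ,
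\label{strip}
\end{equation}
which adjoins $H_{c2}$. Since $\Phi_0$ is analytic, a transition must occur if
some state has energy below $\Phi_0$ at a lower temperature.

To construct one, set $a_2=0$ for the moment and take $a_0=-a_\perp/r<0$. The
best single lattice is then $\bm u=(u_0\psi,0)$, with
$u_0^2=a_\perp/(2r\beta_A)$. Let $\psi_d$ be the magnetic translate of $\psi$ by
$\bm d$, where $\bm d$ is a basis vector divided by a large integer. Add the
component $u_y=i\varepsilon u_0(\psi_d+\psi_{-d})/\sqrt2$. The resulting state is
periodic. Since $2\bm d$ is not a lattice vector, the terms containing
$\psi_d^*\psi_{-d}$ or $\psi_{\pm d}^2$ average to zero, and the energy changes
by
\begin{equation}
2\varepsilon^2u_0^4\left[\beta_d-r\,{\rm Re}\,\gamma_d-(1-r)\beta_A\right]
+O(\varepsilon^4).
\label{second}
\end{equation}
Here $\beta_d=\langle|\psi|^2|\psi_d|^2\rangle$ and
$\gamma_d=\langle\psi^{*2}\psi_d\psi_{-d}\rangle$ are the functions which govern
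the normal modes of the Abrikosov lattice \cite{eilenberger}.

In a complex coordinate $\xi$ we have $\psi=g(\xi)e^{-|\xi|^2/4}$ with $g$
entire, and
\[
\psi_d\psi_{-d}=e^{-|d|^2/2}\,g(\xi-d)\,g(\xi+d)\,e^{-|\xi|^2/2}.
\]
Thus $e^{|d|^2/2}\gamma_d$ is an even entire function of $d$. Sixfold symmetry
forbids a $d^2$ term, so $\gamma_d=\beta_A(1-|d|^2/2)+O(|d|^4)$. The density
$\rho=|\psi|^2$ obeys $\rho\nabla^2\rho-|\nabla\rho|^2=-2\rho^2$, whence
$\langle|\nabla\rho|^2\rangle=\beta_A$. Sixfold symmetry then gives
$\beta_d=\beta_A(1-|d|^2/4)+O(|d|^4)$. The bracket in Eq.~(\ref{second}) is
\[
\tfrac14(2r-1)\beta_A|d|^2+O(|d|^4),
\]
which is negative for small $d$. So $\Phi<\Phi_0$ at this point. By continuity
and homogeneity there is a number $\theta_r>0$ such that the inequality persists
for $|a_2|\le\theta_ra_\perp$. For $\bm H$ along the c-axis, this condition is
met on both sides of the avoided crossing.
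{\em For every $r<1/2$ the inner transition survives level repulsion. Whenever
$a_\perp\ge|a_2|/\theta_r$, the limiting free energy has a singularity between
$a_0=-a_\perp/r$ and the lower edge of the strip (\ref{strip}).}

The displacement by half a basis vector used in Ref.~\cite{pj} gives more when
$r$ is somewhat smaller. Let $Q=e^{-2\pi/\sqrt3}=0.02658$. The Fourier
coefficients of $\psi^*\psi_d$ have modulus $e^{-p^2/4}$, at wavevectors $\bm p$
in the reciprocal lattice shifted by $\bm m\times\bm d$. In particular
$\beta_d=\sum_{\bm p}e^{-p^2/2}\cos(\bm p\cdot\bm d)$, summed over the unshifted
reciprocal lattice. For this displacement, summing over shells gives
\begin{align*}
\beta_d&=1-2Q-2Q^3+6Q^4+\cdots<0.9469,\\
|\langle\psi^{*2}\psi_d^2\rangle|&\ge2Q^{1/4}-2Q^{3/4}-4Q^{7/4}-2Q^{9/4}
-\cdots>0.668,
\end{align*}
where the second line uses only the triangle inequality. A state
$\bm u\propto(\psi,e^{i\varphi}\psi_d)$ has $\bar{\bm S}=0$. For $a_0<0$ and the
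best amplitude and phase, its energy is $-a_0^2/(4\beta')$, where
\[
2\beta'=(1+r)\beta_A+\beta_d-r|\langle\psi^{*2}\psi_d^2\rangle| .
\]
The numbers above give $\beta'<\beta_A$ for $r\le0.43$. On the other hand,
$\Phi_0\ge-(|a_0|+|\bm a|)^2/(4\beta_A)$. Thus $\Phi<\Phi_0$ for sufficiently
negative $a_0$, and {\em for $r\le0.43$ there is an inner transition at every
field, including the field of closest approach.}

At that field, however, the second lattice need not arise from a soft mode. For
$a_\perp=0$ the best single lattice is circularly polarized, with components
$u_+=u_0\psi$ and $u_-=0$. In this basis
$q=(|u_+|^2+|u_-|^2)^2+4r|u_+|^2|u_-|^2$. Variations of $u_+$ cannot lower the
energy, by Eq.~(\ref{abr}). The quadratic form for $u_-$ is diagonal in the Bloch
states $\psi_d$, with eigenvalues
\[
2|a_2|+2u_0^2[(1+2r)\beta_d-\beta_A].
\]
The six cosines in the first shell sum to at least $-3$, so
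$\beta_d\ge1-3Q-6Q^3-6Q^4-\cdots>0.920$ for every $\bm d$. The eigenvalues are
therefore positive at all temperatures if $r\ge0.131$. For $0.131\le r\le0.43$
the transition occurs while the single lattice is still linearly stable, and it
cannot be located by the vanishing of a quadratic coefficient.

These results have consequences at nonzero $\nu$. Let $r<1/2$, and consider any
$\bm\eta$ with $\bar n\le C\mu$. Choose $B$ so that the convex function $G$, with
$\hat a$ replaced by $\hat a+B$, is stationary at the averages of $\bm\eta$
itself. Equations (\ref{red}) and (\ref{G}) then give
$\langle f\rangle\ge G(\bar n,\bar{\bm S})-C\nu^{1/6}\mu^2$. A one-quantum
lattice with $\langle f\rangle\le0$ has $\bar n\le\mu$ and
$\langle|\bm w|^2\rangle\le C\mu\bar n$. The scalar LLL in its cell is
one-dimensional, so $\bar n-|\bar{\bm S}|\le C\nu\bar n$, and hence
$\langle f\rangle\ge\Phi_0-C\nu^{1/6}\mu^2$. Wherever $\Phi<\Phi_0$, and for
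small enough $\nu$, no one-quantum lattice of any shape is a ground state of the
infinite system.

In a fixed cell the distinction between the two cases becomes exact. Take any
supercell of the triangular lattice, with states uniform along the field, and let
$\hat a/|a_2|$ range over a compact part of the superconducting region. In such a
cell, equality in Eq.~(\ref{abr}) holds only for multiples of finitely many
triangular lattices. For normalized $\phi$ near one of them, the excess is at
least a constant times the squared distance from it, up to phase \cite{cheng}.
Now suppose that $r\ge1/2$, or that we are strictly inside the strip
(\ref{strip}). The gradient of $G$ does not vanish at its constrained minimum. So
$G$ grows quadratically along the surface of the cone and linearly in
$\bar n-|\bar{\bm S}|$, which is twice the mean squared distance of $\bm u$ from
the product states $\bm v\phi$. The excess in Eq.~(\ref{abr}) controls the
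remaining deviation of $\phi$ from a triangular lattice. The minima $\bm v\psi$
of the LLL energy are thus nondegenerate apart from the overall phase.

Eliminating $\bm w$ by the implicit function theorem leaves an analytic function
of $\bm u$ and $T$. After scaling by $|a_2|$, it tends to the LLL energy,
together with its derivatives, as $\nu\to0$. It therefore has just one critical
point, up to phase, near each of these minima. The same construction, restricted
to the one-quantum states of each lattice, gives a branch of critical points
which is analytic over the whole temperature range and has energy $\Phi_0$ to
leading order. By uniqueness, the ground state lies on one of these branches.
{\em At small nonzero $\nu$, the ground state in such a cell is exactly a
one-quantum lattice throughout the range if $r\ge1/2$, and inside the strip if
$r<1/2$.} If the cell accommodates one of our trial states, the minimum at lower
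temperature lies below all the branches. The exact free energy is then
nonanalytic in $T$.

We turn finally to mixing of arbitrary strength. We assume only that
$K_0\equiv\min(K_1,K_1+K_{23})-|K_\epsilon|>0$. The new units are
$\alpha_0(\bar T-T)=K_1=\beta_1=1$, with $\bar T=(T_x+T_y)/2$, and we put
$\delta=|T_x-T_y|/(\bar T-T)$. Constants may now depend on the gradient and Pauli
coefficients. Isolated vortices along the c-axis are known to develop nonsingular
cores at small $r$ \cite{cores}, and Ref.~\cite{lz} asks what this implies for
transitions between $H_{c1}$ and $H_{c2}$.

When superconductivity nucleates uniformly along the field on a nondegenerate
level, the one-quantum lattice which appears in a given cell is unique up to
phase. It is therefore symmetric under inversion. Such a lattice has four
inversion centers per cell. If the magnetic translations by the two basis vectors
have eigenvalues $\epsilon_1,\epsilon_2=\pm1$, translation by their sum has
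eigenvalue $-\epsilon_1\epsilon_2$. The product of the four parities is thus
$-1$. About at least one center, which we take as origin, both components are
odd, and this forces a costly core.

To estimate the cost, integrate by parts and use $[D_x,D_y]=-ihm_z$. Up to terms
of order $h\bar n$, the $K_2$ and $K_3$ terms equal
$K_{23}\langle|D_x\eta_x+D_y\eta_y|^2\rangle$, and the squared divergence and
curl of $\bm\eta$ add up to its squared basal gradient. The gradient energy is
therefore at least $K_0\langle|D_\perp\bm\eta|^2\rangle-Ch\bar n$. Let $s$ be the
length of the shortest lattice vector, and let $h$ be small. If $s\ge h^{-1/4}$,
consider the annulus $1\le|\bm x|\le h^{-1/4}/2$. Only odd angular harmonics
occur, so the angular kinetic energy there is at least $Y|\bm\eta|^2$ on each
circle, with $Y=1/(4|\bm x|^2)$. If $s<h^{-1/4}$, expand instead in Fourier modes
along the short vector. Their kinetic momenta are spaced by $2\pi/s$ and shift by
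one spacing across the cell. On half of the cell all of them exceed $\pi/(2s)$ in
magnitude, and we may take $Y=h^{1/2}$ there. In either case we set $Y=0$
elsewhere, and $\langle Y\rangle\ge(h/16)\ln[1/(16h)]$. Minimizing over $n$ at
each point, with $q\ge n^2$ and $K_0Y\le1$, gives
\begin{equation}
\langle f\rangle\ge-\frac14-C(h+\delta)+\frac{K_0h}{64}\ln\frac1{16h}
\end{equation}
for every inversion-symmetric one-quantum lattice, whatever its shape.

Compare the state $\bm\eta\propto(\psi,b^\dagger\psi)$, normalized at each point
to $n=1/2$. It is smooth, because the zeroes of $\psi$ are simple, and its
gradient energy is proportional to $h$ by scaling. It has
$\langle f\rangle\le-1/4+C(h+\delta+r)$, with no logarithm.
{\em For any gradient coefficients with $K_0>0$ and any field direction there is
an $h_0>0$ such that, for $r+\delta\le h<h_0$, no inversion-symmetric one-quantum
lattice is a ground state.} If the mixed state begins at $H_{c2}$ as the usual
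Abrikosov lattice, it must therefore change its symmetry as the field is lowered.

We conclude that the survival of the inner transition near an avoided crossing is
decided by the quartic terms. The criterion can be measured. In zero field the
two steps in specific heat divided by $T$, each counted from the normal state,
are $\alpha_0^2/[2(\beta_1+\beta_2)]$ and $\alpha_0^2/(2\beta_1)$. The transition
survives when their ratio $1+r$ is below $3/2$. Values of $r$ quoted for UPt$_3$
lie roughly between $0.2$ and $0.5$ \cite{review,garg}, so an inner transition
along the c-axis is possible at small mixing, but only through the departure from
weak coupling. The same holds for the $E_{2u}$ model, whose free energy has the
same form. The sharp criterion is asymptotic in $\nu$, and does not by itself
cover the value $K_{23}\approx K_1$ fitted in Ref.~\cite{pj2}. It leaves open the
order of the transition, and it does not exclude singularities, such as
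reorientations of the lattice, whose strength vanishes with $\nu$. Within that
limit it holds for all vortex arrangements and all field directions.

\end{document}
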